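\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\rt}{\rightarrow}
\newcommand{\Om}{\Omega}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\image}{\operatorname{image}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{s}[theorem]{}

\begin{document}

\title[Ext functors and Rees algebras]{Support varieties, Hilbert polynomials of Ext and regularity of syzygies via the Rees algebra}
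\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,\m)$ be a complete intersection, $I$ an $\m$-primary ideal and $M$ a finitely generated $A$-module. Puthenpurakal proved that the eventual degree $r^I(M)$ of the Hilbert polynomials of $\Ext^i_A(M,A/I^n)$ depends on $M$ only through its support variety. We give a short proof, by localizing the Rees algebra at one prime. We also give short proofs of his bounds on $\reg G_I(\Om^i(M))$ and of their application to the Artin--Rees property. These rest on a criterion, valid over any local ring, that compares the regularity of the syzygies with that of the modules $\bigoplus_n\Tor^A_i(M,A/I^n)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m)$ be a local complete intersection with dimension $d\geq 1$ and codimension $c\geq 1$. Fix an $\m$-primary ideal $I$ and a finitely generated $A$-module $M$. For each $i\geq 1$ the length of $\Ext^i_A(M,A/I^n)$ agrees with a polynomial in $n$ when $n$ is large \cite[Corollary 4]{Theo}. Write $\psi^I_i(M)$ for its degree, with $\deg 0=-\infty$. In \cite{P} Puthenpurakal related these degrees to the support variety $\V_A(M)$, and to the regularity of the associated graded modules $G_I(\Om^i(M))$ of the syzygies of $M$. We give short proofs of all the theorems stated in the introduction of \cite{P}. We begin with \cite[Theorems 1.1 and 1.3]{P}.

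\begin{theorem}\label{const}
Each of the sequences $\{\psi^I_{2i}(M)\}_i$ and $\{\psi^I_{2i+1}(M)\}_i$ is eventually constant.
\end{theorem}

\begin{s}
Let $r^I(M)$ be the larger of the two eventual values. The main result is the following.
\end{s}

\begin{theorem}\label{supp}
If $M,N$ are finitely generated $A$-modules with $\V_A(N)\subseteq\V_A(M)$, then $r^I(N)\leq r^I(M)$. Hence modules with the same support variety have the same $r^I$.
\end{theorem}

The proof in \cite{P} passes to an Artinian quotient of $A$ and applies there the results of Carlson and Iyengar on thick subcategories \cite{CI}. It returns to $A$ through maximal Cohen--Macaulay (MCM) approximations, keeping track of $r^I$ along the way. The later papers \cite{PP,Pdom}, on Gorenstein and dominant rings, also work with thick subcategories. We use none of these tools. The number $r^I(M)$ is the dimension of a closed subset $X(M)$ of $\Proj\R$, where $\R$ is the Rees algebra of $I$. Whether a prime $P$ lies in $X(M)$ is a question about the vanishing of Ext for one pair of finitely generated modules over another complete intersection, and support varieties answer that question.

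We turn to regularity. The varieties $\V_A(I^n)$ have a stable value $\V^\infty_A(I)$ for $n\gg0$ (see \ref{stable}). Put $\V^{tot}_A(I)=\bigcup_{n\geq1}\V_A(I^n)$.

\begin{theorem}\label{bounded}
The set $\{\reg G_I(\Om^i(M))\}_{i\geq0}$ is bounded above in each of the following cases:
\begin{enumerate}[\rm (a)]
\item $r^I(M)\leq 0$;
\item $\dim\big(\V_A(M)\cap\V^\infty_A(I)\big)\leq 1$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorems 1.4, 1.5 and Corollary 1.6]{P}, where $M$ is assumed to be MCM. Condition (a) is the one announced in the abstract of \cite{P}; Theorem 1.4 there treats $r^I(M)=-\infty$. The next result makes \cite[Theorems 1.4 and 1.7]{P} explicit, with bounds that do not depend on $M$.

\begin{theorem}\label{uniform}
Let $M$ be MCM, and let $s\geq1$ be such that $\V_A(I^n)=\V^\infty_A(I)$ for $n\geq s$.
\begin{enumerate}[\rm (1)]
\item If $r^I(M)=-\infty$, then $\reg G_I(\Om^i(M))\leq\max\{\reg G_I(A),\,s-2\}$ for all $i\geq0$.
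\item If $\V_A(M)\cap\V^{tot}_A(I)=\{0\}$, then $\reg G_I(\Om^i(M))\leq\reg G_I(A)$ for all $i\geq0$.
\end{enumerate}
\end{theorem}

In \cite{P}, Theorems 1.4 and 1.5 are proved by inductions on complexity and on dimension. These need an uncountable algebraically closed residue field, superficial elements, and the local cohomology of the non-finitely generated module $\bigoplus_nM/I^{n+1}M$. (See \cite{PS} for an earlier bound in complexity two.) We replace this machinery by one criterion. Consider the finitely generated graded $\R$-modules
\[
T_i=\bigoplus_{n\geq0}\Tor^A_{i+1}(M,A/I^n),\qquad i\geq0.
\]

\begin{theorem}\label{criterion}
Let $A$ be any Noetherian local ring, $I$ a proper ideal and $M$ a finitely generated $A$-module. For an integer $\rho\geq\reg G_I(A)$ the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\reg G_I(\Om^i(M))\leq\rho$ for all $i\geq0$;
\item $\reg T_i\leq\rho+1$ for all $i\geq0$.
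\end{enumerate}
\end{theorem}

\emph{Application.} Eisenbud and Huneke \cite{EHu} asked for Artin--Rees bounds that hold uniformly along a free resolution, and Aberbach, Hosry and Striuli \cite{AHS} established them in the form of an inclusion. The stronger form, an equality, is obtained in \cite[Theorem 1.8]{P} from bounded regularity, for $A$ Cohen--Macaulay and $I$ $\m$-primary. It follows at once from our proof of Theorem \ref{criterion}.

\begin{theorem}\label{AR}
Assume the equivalent conditions of Theorem \ref{criterion}, and put $h=\rho+1$. If $(\F,\partial)$ is a minimal free resolution of $M$, then
\[
I^nF_i\cap\image\partial_{i+1}=I^{n-h}(I^hF_i\cap\image\partial_{i+1})\quad\text{for all } n\geq h,\ i\geq0.
\]
\end{theorem}

Apart from textbook material we rely on Gulliksen's finiteness theorem and on the basic theorems of Avramov and Buchweitz on support varieties. Both are also used in \cite{P}, and no result of \cite{P} is used here. Section two states these inputs. Sections three and four prove Theorems \ref{const} and \ref{supp}. Section five proves Theorems \ref{criterion} and \ref{AR}, from which section six deduces Theorems \ref{bounded} and \ref{uniform}.

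\section{Preliminaries}

Modules over local rings are assumed finitely generated, with the exception of direct sums such as $\R=\bigoplus_{n\geq0}I^n$ and their localizations. Completion changes none of the data in Theorems \ref{const}--\ref{uniform}. So, except in section five, we assume that $A=Q/(\bff)$, where $(Q,\n)$ is a regular local ring and $\bff=f_1,\ldots,f_c\in\n^2$ is a regular sequence. Put $k=A/\m$.

\begin{s}\label{ops}
\emph{Operators} \cite{Eis}. Let $(\F,\partial)$ be a resolution of $M$ by finitely generated free modules. Lift $\partial$ to maps $\widetilde\partial$ of free $Q$-modules and write $\widetilde\partial^{\,2}=\sum_jf_j\widetilde t_j$. The maps $t_j=\widetilde t_j\otimes A$ are chain endomorphisms of $\F$ of degree $-2$. They make $\Ext^*_A(M,W)$ a graded module over $A[\bt]=A[t_1,\ldots,t_c]$, with $\deg t_j=2$, naturally in $W$.
\end{s}

\begin{s}\label{fg}
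\emph{Finiteness.} The $A[\bt]$-module $\Ext^*_A(M,W)$ is finitely generated \cite[3.1]{Gull}. If $L$ is a finitely generated graded $\R$-module, then
\[
\Ext^*_A(M,L)=\bigoplus_{i,n}\Ext^i_A(M,L_n)
\]
is a finitely generated bigraded $\R[\bt]$-module \cite[Theorem 1.1]{Pfg}. (This is Gulliksen's theorem for $M\otimes_AA[Y]$ over a polynomial ring $A[Y]$ that maps onto $\R$.)

Finite generation has the following consequence. If a power of $\R_+$ kills $\Ext^i_A(M,L)$ for all $i\geq i_0$, then there is one integer $s$ such that $\Ext^i_A(M,L_n)=0$ for all $i\geq i_0$ and $n\geq s$.
\end{s}

\begin{s}\label{AB}
\emph{Support varieties.} The cone $\V_A(M,W)\subseteq\overline{k}^{\,c}$ consists of the origin and the zeros of $\ann_{k[\bt]}(\Ext^*_A(M,W)\otimes_Ak)$. One sets $\V_A(M)=\V_A(M,k)$. These cones do not change on completing $Q$. By \cite[Theorem 5.6]{AB}, they do not change on replacing a module by a syzygy, and
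\[
\V_A(M,W)=\V_A(M)\cap\V_A(W),\qquad \V_A(k,W)=\V_A(W).
\]
By \cite[Theorems 4.9 and 6.1]{AB} the following conditions are equivalent:
\begin{enumerate}[\rm (i)]
\item $\V_A(M)\cap\V_A(W)=\{0\}$;
\item $\Ext^i_A(M,W)=0$ for all $i\gg0$;
\item $\Tor^A_i(M,W)=0$ for all $i>\dim A-\depth M$.
\end{enumerate}
\end{s}

\begin{s}\label{stable}
By \ref{fg} we have $\Ext^*_A(k,I^{n+1})=\R_1\Ext^*_A(k,I^n)$ for $n\gg0$. So the annihilators of these $k[\bt]$-modules eventually ascend, and therefore stabilize. This recovers the fact, proved in \cite{Pfg}, that $\V_A(I^n)$ is independent of $n$ for $n\gg0$.
\end{s}

\section{Proof of Theorem \ref{const}}

As in \cite{P}, we study the graded $\R$-modules $E^i(M)=\Ext^i_A(M,\R)$.

\begin{proof}[Proof of Theorem \ref{const}]
Since $A$ is Gorenstein, $\Ext^i_A(M,A/I^n)\cong E^{i+1}(M)_n$ for $i>d$. For such $i$ the finitely generated $\R$-module $E^{i+1}(M)$ thus has components of finite length, and is killed by a power of $\m$. By Hilbert's theorem, with $\dim\emptyset=-\infty$,
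\begin{equation}\label{degree}
\psi^I_i(M)=\dim\{P\in\Proj\R\mid P\supseteq\ann_\R E^{i+1}(M)\}.
\end{equation}
By \ref{fg} we have $E^{i+2}(M)=\sum_jt_jE^i(M)$ for $i\gg0$, and so
\[
\ann_\R E^i(M)\subseteq\ann_\R E^{i+2}(M).
\]
As $\R$ is Noetherian, these ideals stabilize along the even and along the odd values of $i$. Now apply (\ref{degree}).
\end{proof}

\begin{s}\label{X}
The proof shows that $\af=\ann_\R(E^i(M)\oplus E^{i+1}(M))$ is the same ideal for all $i\geq i_0$, say, and that it contains a power of $\m$. Let $X(M)$ be the closed subset of $\Proj\R$ defined by $\af$. Every prime in $X(M)$ contains $\m$, and
\[
r^I(M)=\dim X(M).
\]
A prime $P\in\Proj\R$ lies outside $X(M)$ if and only if $E^i(M)_P=0$ for all $i\gg0$.
\end{s}

\section{Proof of Theorem \ref{supp}}

We regard $\R_P$ as a finitely generated module over a flat extension of $A$, a device familiar from the factorizations of local homomorphisms in \cite{AFH}. The behaviour of varieties under such extensions is known in greater generality (see \cite[Section 2]{Wat}); we check the case we need directly.

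\begin{proof}[Proof of Theorem \ref{supp}]
By \ref{X} it is enough to show that $X(N)\subseteq X(M)$. Let $P\in X(N)$, so that $P\supseteq\m$. Choose a surjection of $Q$-algebras $Q[Y_1,\ldots,Y_p]\rt\R$, and let $Q'$ be the localization of the polynomial ring at the preimage of $P$. Then $Q'$ is a regular local ring, and $Q\rt Q'$ is flat and local. Hence
\[
B=Q'/(\bff)
\]
is a complete intersection defined by the same sequence $\bff$, which lies in the square of the maximal ideal of $Q'$. The ring $B$ is flat over $A$, and $\R_P$ is a cyclic $B$-module. Let $k'$ be the residue field of $B$.

Let $U$ be either $M$ or $N$, with resolution $\F$ as in \ref{ops}. Then $\F\otimes_AB$ resolves $U\otimes_AB$, and by construction its operators are the maps $t_j\otimes B$. We have isomorphisms of complexes
\begin{align}
\Hom_B(\F\otimes_AB,\R_P)&\cong\Hom_A(\F,\R)_P,\label{one}\\
\Hom_B(\F\otimes_AB,k')&\cong\Hom_A(\F,k)\otimes_kk'.\label{two}
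\end{align}
By (\ref{one}), $\Ext^i_B(U\otimes_AB,\R_P)\cong E^i(U)_P$. So \ref{X}, together with \ref{AB} applied to $B$, gives
\begin{equation}\label{test}
P\in X(U)\iff\V_B(U\otimes_AB)\cap\V_B(\R_P)\neq\{0\}.
\end{equation}
By (\ref{two}), $\Ext^*_B(U\otimes_AB,k')\cong\Ext^*_A(U,k)\otimes_kk'$ as $k'[\bt]$-modules. So one and the same ideal of $k[\bt]$ defines $\V_A(U)$ and $\V_B(U\otimes_AB)$. By the Nullstellensatz, the hypothesis $\V_A(N)\subseteq\V_A(M)$ therefore implies
\[
\V_B(N\otimes_AB)\subseteq\V_B(M\otimes_AB).
\]
Since $P\in X(N)$, it follows from (\ref{test}) that $P\in X(M)$.
\end{proof}

\section{Proof of Theorems \ref{criterion} and \ref{AR}}

In this section $A$ is any Noetherian local ring and $I$ is a proper ideal. For an $A$-module $N$ put $\R(N)=\bigoplus_{n\geq0}I^nN$ and $G_I(N)=\bigoplus_{n\geq0}I^nN/I^{n+1}N$.

\begin{s}\label{reg}
Write $H^j$ for $H^j_{\R_+}$. For a finitely generated graded $\R$-module $L$ let
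\[
\reg L=\sup\{n+j\mid H^j(L)_n\neq0\}.
\]
For $L=G_I(N)$ this is the usual regularity over $G_I(A)$. We have $H^j(L)=0$ when $j$ exceeds the number of generators of $I$. Also $H^j(L)_n=0$ for $n\gg0$, and $L$ is generated in degrees at most $\reg L$; see \cite[16.1.5, 16.3.1]{BS}. In particular $\reg L<\infty$ and $\reg G_I(A)\geq0$.

If $L$ vanishes in large degrees, then $H^0(L)=L$ and $H^j(L)=0$ for $j>0$. Applying this to $L/L_{\geq s}$ we get, for arbitrary $L$ and $s$,
\begin{equation}\label{trunc}
\reg L\leq\max\{\reg L_{\geq s},\,s-1\}.
\end{equation}
\end{s}

The next lemma is due to Ooishi \cite{O} for $N=A$; see also Trung \cite{T}. The same argument works for modules.

\begin{lemma}\label{RG}
Let $\rho\geq0$. Then $\reg\R(N)\leq\rho$ if and only if $\reg G_I(N)\leq\rho$.
\end{lemma}

\begin{proof}
The quotient $\R(N)/\R(N)_{\geq1}$ is concentrated in degree $0$. So $H^j(\R(N)_{\geq1})_{n+1}\cong H^j(\R(N))_{n+1}$ unless $n=-1$ and $j\leq1$. Hence the sequence
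\[
0\rt\R(N)_{\geq1}(1)\rt\R(N)\rt G_I(N)\rt0
\]
yields, whenever $n+j>0$, an exact sequence
\[
H^j(\R(N))_{n+1}\rt H^j(\R(N))_n\rt H^j(G_I(N))_n\rt H^{j+1}(\R(N))_{n+1}.
\]
Let $n+j>\rho$. If $\reg\R(N)\leq\rho$, then the second and fourth terms vanish, and so does the third. If $\reg G_I(N)\leq\rho$, then the first map is onto, and the second term vanishes by descending induction on $n$.
\end{proof}

\begin{s}\label{seqs}
Let $\F$ be a minimal free resolution of $M$ and put $M_i=\Om^i(M)$, so that $M_{i+1}=\image\partial_{i+1}\subseteq F_i$. Let $Z_i=\bigoplus_{n\geq0}(I^nF_i\cap M_{i+1})$. Since
\[
\Tor^A_{i+1}(M,A/I^n)\cong\Tor^A_1(M_i,A/I^n)\cong(I^nF_i\cap M_{i+1})/I^nM_{i+1},
\]
we have, for each $i\geq0$, exact sequences of finitely generated graded $\R$-modules
\begin{gather}
0\rt Z_i\rt\R(F_i)\rt\R(M_i)\rt0,\label{first}\\
0\rt\R(M_{i+1})\rt Z_i\rt T_i\rt0.\label{second}
\end{gather}
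For $i\geq1$ the modules $Z_i$ and $\R(M_{i+1})$ are the cycles and the boundaries of $\F\otimes_A\R$. Thus $T_i\cong\Tor^A_i(M,\R)$ for $i\geq1$.
\end{s}

The proof below is the standard chase of cohomology along a complex that need not be exact, as in \cite{GLP}. A chase along cosyzygies occurs in the proof of \cite[Theorem 1.7]{P}.

\begin{proof}[Proof of Theorem \ref{criterion}]
By Lemma \ref{RG} we have $\reg\R(F_i)\leq\rho$, and (i) says that $\reg\R(M_i)\leq\rho$ for all $i$.

(ii) $\Rightarrow$ (i). Let $n+j>\rho$. Then $H^j(\R(F_i))_n=0$ and $H^{j+1}(T_i)_n=0$. So (\ref{first}) and (\ref{second}) give an injection and a surjection
\[
H^j(\R(M_i))_n\hookrightarrow H^{j+1}(Z_i)_n\twoheadleftarrow H^{j+1}(\R(M_{i+1}))_n.
\]
The term on the right vanishes for all $i$ once $j$ is at least the number of generators of $I$. Descending induction on $j$, for all $i$ at once, shows that the term on the left vanishes.

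(i) $\Rightarrow$ (ii). Sequence (\ref{first}) gives $\reg Z_i\leq\rho+1$, and then (\ref{second}) gives $\reg T_i\leq\rho+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AR}]
We have just seen that $\reg Z_i\leq h$. So $Z_i$ is generated in degrees at most $h$, that is, $(Z_i)_n=I^{n-h}(Z_i)_h$ for all $n\geq h$.
\end{proof}

\section{Proof of Theorems \ref{bounded} and \ref{uniform}}

We return to the complete intersection $A=Q/(\bff)$, keeping the notation of \ref{X} and \ref{seqs}.

\begin{proof}[Proof of Theorem \ref{bounded}]
By Theorem \ref{criterion} it suffices to bound $\reg T_i$ for $i\gg0$.

(a) The set $X(M)$ is finite, and $\R_+$ contains a non-zerodivisor because $I$ does. By prime avoidance there is a homogeneous non-zerodivisor $y\in\R$, of degree $a\geq1$, that lies in no prime of $X(M)$. Then $(y)+\af^2$ contains a power of $\R_+$. Consider
\[
0\rt\R(-a)\xrightarrow{y}\R\rt L\rt0.
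\]
The long exact sequence of Ext shows that $(y)+\af^2$ kills $\Ext^i_A(M,L)$ for $i\geq i_0$. By \ref{fg} there is $s$ such that $\Ext^i_A(M,L_n)=0$ for $i\geq i_0$ and $n\geq s$. By \ref{AB}, $\Tor^A_i(M,L_n)=0$ for $i>d$ and $n\geq s$. Hence $y\colon(T_i)_n\rt(T_i)_{n+a}$ is bijective for $i>d$ and $n\geq s$.

Fix $i>d$ and put $T=(T_i)_{\geq s}$. Then $y$ is regular on $T$, and $T/yT$ vanishes in degrees $\geq s+a$. So $y\colon H^j(T)_n\rt H^j(T)_{n+a}$ is injective unless $j=1$ and $n<s$. As $H^j(T)$ vanishes in large degrees, it follows that $\reg T\leq s$. By (\ref{trunc}), $\reg T_i\leq s$.

(b) Choose $s$ with $\V_A(I^n)=\V^\infty_A(I)$ for $n\geq s$. The cone $C=\V_A(M)\cap\V^\infty_A(I)$ is defined over $k$ and has dimension at most one. By prime avoidance there is a homogeneous $\chi\in A[\bt]$, of degree $e>0$, whose image in $k[\bt]$ vanishes at no non-zero point of $C$. A chain map representing $\chi$ gives a map of resolutions from $\F_{\geq e}$ to $\F$, and so a homomorphism $M_e\rt M$. Adding the surjection $F_0\rt M$ we get an exact sequence
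\begin{equation}\label{K}
0\rt K\rt M_e\oplus F_0\rt M\rt0.
\end{equation}
(This is the usual way to cut a support variety by a hypersurface; compare \cite{B} and \cite[Section 10]{P}.) For $i\geq1$ the induced map $\Ext^i_A(M,-)\rt\Ext^i_A(M_e,-)=\Ext^{i+e}_A(M,-)$ is multiplication by $\chi$.

Fix $n\geq s$ and put $D=\Ext^*_A(M,I^n)$. Since $\V_A(M,I^n)=C$, the module $D/(\m,\chi)D$ has finite length. By Nakayama's lemma $D/\chi D$ vanishes in large degrees. So $(\chi)+\ann_{A[\bt]}D$ contains a power of $(\bt)$, and the finitely generated module $(0:_D\chi)$ also vanishes in large degrees. Thus $\chi$ is bijective on $D$ in large degrees, and (\ref{K}) gives $\Ext^i_A(K,I^n)=0$ for $i\gg0$.

By \ref{AB}, $\Tor^A_i(K,I^n)=0$ for all $i>d$ and all $n\geq s$. Tensoring (\ref{K}) with $\R_{\geq s}$ now gives isomorphisms of graded $\R$-modules
\[
(T_{i+e})_{\geq s}\cong(T_i)_{\geq s}\quad\text{for all } i>d+1.
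\]
So the modules $(T_i)_{\geq s}$ fall into finitely many isomorphism classes, and (\ref{trunc}) bounds $\reg T_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
(1) Here $X(M)=\emptyset$, so $\af$ contains a power of $\R_+$. By \ref{fg}, $\Ext^i_A(M,I^n)=0$ for $i,n\gg0$, and so $\V_A(M)\cap\V^\infty_A(I)=\{0\}$ by \ref{AB}. Recall that $\V_A(A/I^n)=\V_A(I^n)$. As $M$ is MCM, \ref{AB} shows that $\Tor^A_i(M,A/I^n)=0$ for $i\geq1$ and $n\geq s$. Thus every $T_i$ vanishes in degrees $\geq s$, and $\reg T_i\leq s-1$. Apply Theorem \ref{criterion} with $\rho=\max\{\reg G_I(A),s-2\}$.

(2) Now \ref{AB} gives $\Tor^A_i(M,A/I^n)=0$ for all $i,n\geq1$. So every $T_i$ is zero, and Theorem \ref{criterion} applies with $\rho=\reg G_I(A)$.
\end{proof}

\end{document}
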